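\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm,enumerate}
\usepackage[margin=1in]{geometry}
\usepackage{tikz}

\theoremstyle{definition}
\newtheorem{defn}{Definition}[section]
\theoremstyle{plain}
\newtheorem{thm}[defn]{Theorem}
\newtheorem{lem}[defn]{Lemma}
\newtheorem{cor}[defn]{Corollary}

\newcommand{\Sk}{\mathcal{S}}
\newcommand{\rk}{\operatorname{rk}}
\newcommand{\inv}{\operatorname{inv}}

\begin{document}
\title[The degree gap of the colored Jones polynomial]{The optimal degree gap for the colored Jones polynomial of a non-adequate diagram}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Every diagram of a link gives a lower bound for the minimum degree of the $n$th colored Jones polynomial, and the bound is attained if the diagram is $+$-adequate. We show that otherwise the degree exceeds the bound by at least $\binom{n-1}{2}$. This is optimal for every $n$, even among knots with no $+$-adequate diagram. The result is a case of a sharp inequality to which every state circle carrying a loop contributes. It follows that the Jones diameter of a non-adequate link with crossing number $c$ is at most $2c-2$.
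\end{abstract}

\maketitle

\section{Introduction}

Let $K\subset S^3$ be an oriented link and let $J^n_K(q)$, $n\geq 2$, be its unreduced colored Jones polynomials, indexed so that $n=2$ gives the Jones polynomial. Write $d(n)$ for the minimum degree of $J_K^n(q)$. The Kauffman state sum of a diagram $D$ of $K$ yields an explicit lower bound $h_n(D)$ for $d(n)$, see \eqref{eq:h}. By an argument going back to Lickorish and Thistlethwaite \cite{LT88,Lic97}, we have $d(n)=h_n(D)$ when $D$ is \emph{$+$-adequate}, that is, when its all-$+$ state graph has no loops. In that case the lowest coefficients of $J_K^n(q)$ also stabilize to a power series, the tail, by work of Armond \cite{Arm13} and of Garoufalidis and L\^e \cite{GL15}.

This paper concerns the gap $d(n)-h_n(D)$ when $D$ is not $+$-adequate. For $n=2$ the gap can vanish \cite{BM03,Man04}. Kalfagianni and Lee \cite{KL14} showed that it is positive for $n>2$, and Lee \cite[Theorem 1.1]{Lee19} proved that
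\begin{equation}\label{eq:lee}
d(n)\geq h_n(D)+n-2 .
\end{equation}
A linear gap also occurs in the categorified theory \cite{Lee18}. For knots, Kalfagianni and Lee \cite[Theorem 2.4]{KL23} later obtained the asymptotic estimate
\begin{equation}\label{eq:KL}
d(n)\geq h_n(D)+\varepsilon(D)\,n^2+O(n),
\end{equation}
in which both the constant $\varepsilon(D)>0$ and the error term depend on the diagram. Our main result determines the smallest possible gap for each $n$.

\begin{thm}\label{thm:main}
If a diagram $D$ of a link $K$ is not $+$-adequate, then
\[ d(n)\geq h_n(D)+\binom{n-1}{2}\qquad\text{for all } n\geq 2. \]
There is a knot which admits no $+$-adequate diagram, and a diagram of this knot for which equality holds for all $n\geq 2$.
\end{thm}

This improves \eqref{eq:lee} for every $n\geq4$. It also shows that one may always take $\varepsilon(D)=1/2$ in \eqref{eq:KL}, with an error term independent of $D$. Let $h_n(K)$ be the maximum of $h_n(D)$ over the diagrams of $K$, an invariant considered in \cite{Lee19}. Then $\binom{n-1}{2}$ is exactly the minimum of $d(n)-h_n(K)$ over the links that are not $+$-adequate.

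We prove a stronger inequality, which takes several loops into account. The two ends of a loop at a circle $S$ of the all-$+$ state divide $S$ into two arcs, and we call each of them a \emph{petal}. Let $p(S)$ be the largest number of petals of $S$ with pairwise disjoint interiors. Thus $p(S)=0$ if $S$ carries no loop, and $p(S)\geq2$ otherwise. Let $\ell(D)$ be the number of circles that carry a loop, and let $p(D)=\sum_S p(S)\geq 2\ell(D)$.

\begin{thm}\label{thm:petal}
For every link diagram $D$ and all $n\geq2$,
\begin{equation}\label{eq:petal}
d(n)\geq h_n(D)+\ell(D)\binom{n-1}{2}+\bigl(p(D)-2\ell(D)\bigr)\left\lfloor\frac{(n-2)^2}{4}\right\rfloor .
\end{equation}
For any integers $\ell\geq1$ and $p\geq2\ell$ there is a diagram with $\ell(D)=\ell$ and $p(D)=p$ for which equality holds for all $n\geq 2$.
\end{thm}

We also show that equality in \eqref{eq:petal} can be decided one state circle at a time, from the loops alone (Corollary \ref{cor:local}). For $n=2$ this is due to Bae and Morton \cite{BM03}.

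The \emph{Jones diameter} of $K$ is $jd_K=\limsup_{n\to\infty}4n^{-2}\operatorname{span}J^n_K(q)$. Kalfagianni and Lee deduced from \eqref{eq:KL} that a knot with crossing number $c(K)$ satisfies $jd_K\leq 2c(K)$, with equality exactly when it is adequate. This has been used to compute crossing numbers of Whitehead doubles and cables \cite{KL23,KM23}. Theorem \ref{thm:petal} shows that $jd_K$ never lies strictly between $2c(K)-2$ and $2c(K)$, see Corollary \ref{cor:diameter}.

The inequality \eqref{eq:petal} is proved in Section \ref{sec:proof}. The examples attaining equality and the applications are in Section \ref{sec:sharp}. Each statement about $d(n)$ has a counterpart for the maximum degree, obtained by passing to the mirror image $\overline D$, which replaces $q$ by $q^{-1}$.

\section{Preliminaries}

\subsection{Skein theory and the colored Jones polynomial}
Our conventions are those of \cite{Lic97,Lee19}. Diagrams lie in $S^2$, and skeins have coefficients in $\mathbb C(A)$. A crossing equals $A$ times its $+$-resolution plus $A^{-1}$ times its $-$-resolution, and a trivial circle equals $\delta=-A^2-A^{-2}$. The bracket $\langle\,\cdot\,\rangle$ takes the value $1$ on the empty diagram. The degree of a rational function of $A$ is the degree of its numerator minus that of its denominator, and $\deg 0=-\infty$. Put
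\[ [k]=\frac{A^{2k}-A^{-2k}}{A^2-A^{-2}},\qquad \Delta_k=(-1)^k[k+1],\qquad\text{so that } \deg\Delta_k=2k. \]

Tangles are read from bottom to top. The Temperley--Lieb algebra $TL_k$ has the usual generators $e_1,\dots,e_{k-1}$, and $f_k\in TL_k$ denotes the Jones--Wenzl projector. It is an idempotent, it is invariant under reflections, and it absorbs smaller projectors. It is annihilated by any \emph{turnback}, that is, by a cap or cup joining two adjacent ends. The difference $f_k-1$ is a combination of crossingless matchings other than the identity, the closure of $f_k$ is $\Delta_k$, and
\begin{equation}\label{eq:wenzl}
f_k=f_{k-1}\otimes1-\frac{\Delta_{k-2}}{\Delta_{k-1}}\,(f_{k-1}\otimes1)\,e_{k-1}\,(f_{k-1}\otimes1).
\end{equation}
See \cite[Chapter 13]{Lic97}.

Let $D^n$ denote the blackboard $n$-cable of $D$ with a copy of $f_n$ in each component. If $\omega(D)$ is the writhe, then
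\[ J_K^{n+1}(q)=\bigl((-1)^nq^{(n^2+2n)/4}\bigr)^{\omega(D)}\,\langle D^n\rangle\big|_{A=q^{-1/4}} . \]

For a crossingless skein $\Sk$ in $S^2$ decorated by projectors, let $|\Sk|$ be the number of circles obtained on replacing every projector by the identity. A \emph{saddle move}, which exchanges two parallel arcs for a cap and a cup, changes this number by exactly one.

\begin{lem}[{Armond \cite[Lemma 4]{Arm13}}]\label{lem:armond}
We have $\deg\langle\Sk\rangle\leq2|\Sk|$.
\end{lem}
\begin{proof}
This is clear if all projectors have size at most one. Otherwise apply \eqref{eq:wenzl} to one of them, and use induction on the sum of $3^k$ over the projectors $f_k$. The second term has a coefficient of degree $-2$ and at most one extra circle.
\end{proof}

\subsection{Semi-adequate links}
The all-$+$ state of $D$ consists of the \emph{state circles} obtained from the $+$-resolution of every crossing, together with a \emph{segment} at the site of each crossing. A \emph{loop} is a segment with both ends on one circle. We use the same word for the corresponding crossing. The diagram is \emph{$+$-adequate} if there is no loop, \emph{$-$-adequate} if $\overline D$ is $+$-adequate, \emph{semi-adequate} if one of these holds, and \emph{adequate} if both do. A link has one of these properties if some diagram of it does.

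Let $c(D)$, $c_-(D)$ and $|s_+(D)|$ be the numbers of crossings, negative crossings and state circles. Put $H_n(D)=n^2c(D)+2n|s_+(D)|$ and
\begin{equation}\label{eq:h}
h_{n+1}(D)=-\frac{H_n(D)}4+\frac{n^2+2n}{4}\,\omega(D)=-\frac{c_-(D)}2\,n^2-\frac{|s_+(D)|-\omega(D)}{2}\,n .
\end{equation}
Then
\begin{equation}\label{eq:convert}
d(n+1)-h_{n+1}(D)=\tfrac14\bigl(H_n(D)-\deg\langle D^n\rangle\bigr).
\end{equation}
Both sides vanish if $D$ is $+$-adequate; see \cite[Chapter 5]{Lic97} and \cite[Section 2.2]{Lee19}.

\subsection{Fusion}
We need the following standard formulas \cite{KLi94,MV94}, \cite[Chapter 14]{Lic97}. For $0\leq j\leq n$, let $Y_{n,j}$ be the trivalent vertex with $f_{2j}$ at the bottom, $f_n\otimes f_n$ at the top, and $n-j$ nested cups joining the two copies of $f_n$. It spans the space of skeins in a rectangle with these projectors at the bottom and top. A star will denote reflection in a horizontal line. We have $Y_{n,j}^*Y_{n,j}=(\theta_{n,j}/\Delta_{2j})f_{2j}$, where
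\[ \theta_{n,j}=(-1)^{n+j}\,\frac{[n+j+1]!\,[n-j]!\,([j]!)^2}{([n]!)^2\,[2j]!},\qquad \deg\theta_{n,j}=2n+2j . \]
The elements $\Pi_j=(\Delta_{2j}/\theta_{n,j})Y_{n,j}Y_{n,j}^*$ are orthogonal idempotents with sum $f_n\otimes f_n$.

Let $X$ be a crossing of two $n$-cables with $f_n$ on all four ends, drawn so that its $+$-resolution is vertical. Then
\[ X=\sum_{j=0}^n\lambda_j\Pi_j,\qquad \lambda_j=(-1)^{n-j}A^{2j(j+1)-n(n+2)} . \]
Equivalently,
\begin{equation}\label{eq:fusion}
X=A^{n^2}\sum_{j=0}^n\gamma_j\,Y_{n,j}Y^*_{n,j},\qquad\text{where}\quad \deg\gamma_j=2j^2+4j-2n^2-4n .
\end{equation}

\subsection{The matrix of the projector}\label{sub:matrix}
We use Kauffman's tensor model for the bracket \cite{KLi94}. Assign to each strand the vector space with basis $v_0,v_1$, and let $\zeta=\sqrt{-1}\,A$. A cup is the vector $\zeta\, v_1\otimes v_0+\zeta^{-1}v_0\otimes v_1$. A cap is its transpose, so it sends $v_1\otimes v_0$ to $\zeta$, sends $v_0\otimes v_1$ to $\zeta^{-1}$, and kills $v_0\otimes v_0$ and $v_1\otimes v_1$. Zigzags are then the identity, and a circle has the value $\zeta^2+\zeta^{-2}=\delta$. Hence every skein in a rectangle has a well-defined matrix, indexed by words in $0$ and $1$.

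The \emph{weight} $|\epsilon|$ of a word $\epsilon$ is its number of $1$'s. Let $\inv(\epsilon)$ be the number of pairs $a<b$ with $\epsilon_a=1$ and $\epsilon_b=0$. The next lemma is a form of the formula of Frenkel and Khovanov \cite{FK97} for the projector.

\begin{lem}\label{lem:matrix}
The $(\epsilon,\epsilon')$ entry of $f_n$ vanishes unless $|\epsilon|=|\epsilon'|$, and in that case its degree is $-2\inv(\epsilon)-2\inv(\epsilon')$.
\end{lem}
\begin{proof}
A vector $\sum c_\epsilon v_\epsilon$ is killed by all caps if and only if $c_{\cdots10\cdots}=A^{-2}c_{\cdots01\cdots}$ for every exchange of adjacent letters. The common kernel of the caps is therefore spanned by the vectors $z_k=\sum_{|\epsilon|=k}A^{-2\inv(\epsilon)}v_\epsilon$, $0\leq k\leq n$. The projector $f_n$ maps into this kernel and is the identity on it. Its matrix is symmetric because $f_n^*=f_n$. So the matrix is $\sum_k z_kz_k^{T}/(z_k^{T}z_k)$, and each scalar $z_k^Tz_k$ has degree zero.
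\end{proof}

\section{Proof of the inequality in Theorem \ref{thm:petal}}\label{sec:proof}

In this section $n\geq1$ is the number of strands in the cable, so that the color is $n+1$. Define
\[ b_n(0)=2n,\qquad b_n(p)=2n-p\,n(n-1)+2(p-2)\lfloor n/2\rfloor\quad\text{for }p\geq2, \]
and put $B_n(D)=n^2c(D)+\sum_Sb_n(p(S))$. Since $n(n-1)-2\lfloor n/2\rfloor=4\lfloor(n-1)^2/4\rfloor$,
\[ \tfrac14\bigl(H_n(D)-B_n(D)\bigr)=\ell(D)\binom n2+\bigl(p(D)-2\ell(D)\bigr)\left\lfloor\frac{(n-1)^2}4\right\rfloor . \]
By \eqref{eq:convert}, the inequality \eqref{eq:petal} is equivalent to part (a) below. For a state circle $S$, let $D_S$ be the link diagram obtained from $S$ by restoring the crossings at its loops.

\begin{thm}\label{thm:bracket}
Let $D$ be a link diagram, and let $c'$ be the number of its crossings that are not loops. Then
\begin{enumerate}[(a)]
\item $\deg\langle D^n\rangle\leq B_n(D)$;
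\item $\deg\Bigl(\langle D^n\rangle-A^{n^2c'}\prod_S\langle D_S^n\rangle\Bigr)\leq B_n(D)-4$.
\end{enumerate}
\end{thm}

\subsection*{Strategy of the proof}
As in \cite{KL23}, we use fusion. Applying \eqref{eq:fusion} at a loop closes a petal into a ring from which $2j$ strands leave through a projector. The coefficient $\gamma_j$ has low degree when $j$ is small, so we must show that the ring has low degree when $j$ is large. Lemma \ref{lem:band} replaces the remaining crossings by bands that touch only the outermost strands of the cables. Lemma \ref{lem:ring}, the main step, shows that a ring loses $j(j-1)$ in degree no matter how many bands meet it. Lemma \ref{lem:replace} converts this estimate into a local substitution, which can be made at all the rings. A count of circles then finishes the proof.

\medskip

Let $U=(f_n\otimes f_n)\,e_n\,(f_n\otimes f_n)\in TL_{2n}$, with the convention $U^0=f_n\otimes f_n$.

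\begin{lem}\label{lem:band}
There are $a_0,\dots,a_n\in\mathbb C(A)$ with $a_0=1$ and $\deg a_m\leq0$ such that
\[ X=A^{n^2}\sum_{m=0}^na_mA^{-2m}U^m . \]
\end{lem}
\begin{proof}
Write $U=\kappa^*\kappa$, where $\kappa$ is $f_n\otimes f_n$ followed by a cap on the two middle strands. For $j<n$ we have $\kappa^*Y_{n-1,j}=Y_{n,j}$, and $\kappa Y_{n,j}=u_jY_{n-1,j}$ for some scalar $u_j$. Hence $UY_{n,j}=u_jY_{n,j}$ and $Y_{n,j}^*Y_{n,j}=u_jY_{n-1,j}^*Y_{n-1,j}$, so that
\[ u_j=\frac{\theta_{n,j}}{\theta_{n-1,j}}=-\frac{[n-j][n+j+1]}{[n]^2}. \]
The last expression also gives the correct eigenvalue $u_n=0$ on $Y_{n,n}=f_{2n}$. Thus $A^{-2}U=\sum_jw_j\Pi_j$, where $w_j=A^{-2}u_j$ has degree at most zero. From $u_j-u_i=[j-i][i+j+1]/[n]^2$ we get
\[ \deg(w_j-w_i)=-4\bigl(n-\max(i,j)\bigr)\qquad(i\neq j). \]
By Lagrange interpolation, $X=A^{n^2}P(A^{-2}U)$ with
\[ P(z)=\sum_{j=0}^nA^{-n^2}\lambda_j\prod_{i\neq j}\frac{z-w_i}{w_j-w_i}. \]
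Putting $r=n-j$, we have
\[ \deg\bigl(A^{-n^2}\lambda_j\bigr)=-4jr-4\binom{r+1}2\leq-4jr-4\binom r2=\deg\prod_{i\neq j}(w_j-w_i). \]
So all coefficients of $P$ have degree at most zero. Finally $P(0)=P(w_n)=A^{-n^2}\lambda_n=1$.
\end{proof}

\begin{defn}
A \emph{gate of size $k$} in an $n$-cable is made by cutting the $k$ strands nearest to one side and leading the $2k$ ends away on that side, without crossings.

Let $0\leq j\leq n$. A \emph{ring of type $j$} is a skein in an annulus, obtained from the $n$-cable of the core as follows. Make one \emph{special} gate of size $j$ and any number of \emph{ordinary} gates of size one, on either side. Insert $f_n$ between every two consecutive gates, pass the $2j$ ends of the special gate through $f_{2j}$, and run all ends to the boundary. The side of the special gate is called \emph{outer}, and the other side \emph{inner}.

The boundary points are grouped into pairs, called \emph{ports}. The two ends of an ordinary gate form an ordinary port. The $2j$ ends leaving $f_{2j}$ form $j$ special ports $\{1,2\},\dots,\{2j-1,2j\}$.
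\end{defn}

Suppose that the boundary of a disc carries $m$ ports, each viewed as the short interval between its two points. Given a noncrossing partition $\pi$ of the ports, take disjoint subdiscs, one for each block, each meeting the boundary exactly in the ports of its block. The arcs bounding these subdiscs form a crossingless matching $\widehat\pi$, and every crossingless matching of the $2m$ points arises from exactly one $\pi$. Write $|\pi|$ for the number of blocks and $\rk\pi=m-|\pi|$.

Let $R$ be a ring, and let $\pi$ and $\rho$ be noncrossing partitions of its inner and outer ports. We denote by $R(\pi,\rho)$ the skein in $S^2$ obtained by capping the annulus with discs containing $\widehat\pi$ and $\widehat\rho$. To estimate it, we use the familiar device of cutting one edge and evaluating on an extreme weight vector; compare \cite{AD11}.

\begin{lem}\label{lem:ring}
If $R$ is a ring of type $j$, then
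\[ \deg\langle R(\pi,\rho)\rangle\leq2n-j(j-1)+2\rk\pi+2\rk\rho . \]
\end{lem}

\begin{proof}
If a block of $\rho$ contains two special ports, or consists of a single special port, then $f_{2j}$ meets a turnback and the bracket is zero. So assume that every block contains an ordinary port and at most one special port.

\smallskip
\emph{Step 1: a tangle.} Draw the copies of $f_n$ in a vertical column, starting and ending at the special gate, with the outer side on the right. Below the column, turn the $n$ strands to the left through $n$ nested cups, and lead them upward to the left of everything else. Above the column, join the $n-j$ innermost of these returning strands to the $n-j$ leftmost strands of the column by nested caps. The other $j$ returning strands and the $j$ rightmost strands of the column run to the top of the picture. Draw $\widehat\pi$ on the left of the column and $\widehat\rho$ on the right, letting the $2j$ arcs that end at special ports run to the bottom. This gives a tangle $T\in TL_{2j}$, as in Figure \ref{fig:T}, and $R(\pi,\rho)$ is the closure of $f_{2j}T$.

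\begin{figure}[ht]
\begin{tikzpicture}[scale=.8,thick]
\draw (0,0)--(0,3.3) arc (0:180:0.4) -- (-0.8,0) arc (180:360:0.4);
\draw (0.5,0) arc (360:180:0.9) -- (-1.3,4.1);
\draw (0.5,3.3)--(0.5,4.1);
\draw (0.5,0.3)--(0.5,0.35) arc (180:0:0.4) -- (1.3,-1.2);
\draw (0.5,1.5)--(0.5,1.45) arc (180:360:0.4) -- (1.3,1.85) arc (0:180:0.4) -- (0.5,1.8);
\draw (0.5,3) .. controls (0.5,2.5) and (2,2.7) .. (2,2.1) -- (2,-1.2);
\foreach \y in {0,1.5,3} {\filldraw[fill=white] (-0.2,\y) rectangle (0.7,\y+0.3);}
\end{tikzpicture}
\caption{The tangle $T$ for $n=2$ and $j=1$, with two ordinary gates whose ports lie in the block of the special port. The boxes are copies of $f_n$.}\label{fig:T}
\end{figure}

Let $t$ be the coefficient of the identity in the expansion of $T$ in crossingless matchings. Then $\langle R(\pi,\rho)\rangle=t\Delta_{2j}$. Every other matching kills $v_1^{\otimes2j}$, so $t$ is the diagonal entry of the matrix of $T$ at the word $1\cdots1$. Thus $t$ is a sum over labelings of the monotone pieces of the strands by $0$ and $1$, with all boundary labels equal to $1$. Each term is a product of entries of cups, caps and projectors. Fix a labeling whose term is nonzero. Its labels change at every maximum and minimum.

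\smallskip
\emph{Step 2: cups and caps.} Each ordinary gate has a lower end, which leaves the column going upward, and an upper end, which leaves it going downward. Draw the arcs of $\widehat\pi$ and $\widehat\rho$ with monotone height, apart from a turn where a lower end must continue downward or an upper end must continue upward.

Consider a block whose ordinary gates are $g_1,\dots,g_s$ from bottom to top. For $i<s$, an arc joins the upper end of $g_i$ to the lower end of $g_{i+1}$. It has one minimum and one maximum. If the block has no special port, its remaining arc joins the lower end of $g_1$ to the upper end of $g_s$ and is monotone. If the block has a special port, these two ends run to the bottom. The arc from $g_s$ is then monotone, and the arc from $g_1$ has one maximum.

There are $j$ maxima of this last kind. Each has the label $1$ on its right branch and contributes $\zeta^{-1}$. The $j$ outermost cups below the column have the label $1$ on their left branches and contribute $\zeta$ each. These factors cancel. The number of remaining maxima and minima is
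\begin{equation}\label{eq:crit}
2(n-j)+2\rk\pi+2(\rk\rho-j),
\end{equation}
and each contributes a factor of degree at most one.

\smallskip
\emph{Step 3: projectors.} By Lemma \ref{lem:matrix}, the words below and above a given projector have the same weight, and the projectors together contribute degree $-2I$, where $I$ is the total number of inversions in all these words. We claim that $I\geq\binom j2$.

The word at the bottom of the column is $\eta\,0^j$ and the word at the top is $\eta\,1^j$, for the same word $\eta$ of length $n-j$. So the weight moves from $k_0=|\eta|$ to $k_0+j$ as we go up the column. At a gate $g$ it changes by
\[ s_g=(\text{label of the upper end})-(\text{label of the lower end})\in\{-1,0,1\}. \]
Every arc on the left joins an upper end to a lower end and has an even number of turns, so its two ends have equal labels. Therefore
\begin{equation}\label{eq:flux}
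\sum_{g\text{ on the left}}s_g=0 .
\end{equation}

Suppose that $s_g\neq0$, and let $k_g$ and $k_g+1$ be the weights next to $g$. The two words facing $g$ share a subword $\xi$ of length $n-1$ and weight $k_g$. If $g$ is on the right, one of the two words is $\xi\,0$, which has at least $k_g$ inversions. If $g$ is on the left, one of them is $1\,\xi$, which has at least $n-1-k_g$ inversions. No word faces two gates, and $0\leq k_g\leq n-1$. Summing over the gates with $s_g\neq0$ and using \eqref{eq:flux}, we obtain
\[ I\geq\sum_{g\text{ on the right}}s_gk_g+\sum_{g\text{ on the left}}s_g(k_g-n+1)=\sum_gs_gk_g . \]
Now $s_gk_g$ is the change in $\binom k2$ across $g$, where $k$ is the weight. The sum telescopes, and
\[ I\geq\binom{k_0+j}2-\binom{k_0}2\geq\binom j2 . \]
This proves the claim. Adding $-j(j-1)$, the number \eqref{eq:crit}, and $\deg\Delta_{2j}=4j$ gives the lemma.
\end{proof}

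Let $R$ be a ring in an annulus $N\subset S^2$, and let $\alpha$ and $\beta$ be noncrossing partitions of its inner and outer ports. Draw $\widehat\alpha$ in the disc that is bounded by the inner boundary circle and contains $N$, and push it into a thin collar of that circle. Do the same with $\widehat\beta$ at the outer boundary circle. The result is a family of disjoint arcs in $N$, which we call $R_{\alpha\beta}$. We say that $\beta$ is \emph{separating} if none of its blocks contains two special ports.

\begin{lem}\label{lem:replace}
For each ring $R$ of type $j$ there are $y_{\alpha\beta}\in\mathbb C(A)$ with
\[ \deg y_{\alpha\beta}\leq2n-j(j-1)-2|\alpha|-2|\beta| \]
and with the following property. Suppose that a skein in $S^2$ meets $N$ in $R$, and that the special ends run directly into another copy of $f_{2j}$ outside $N$. Then its bracket is unchanged when $R$ is replaced by
\[ \sum_{\alpha}\ \sum_{\beta\text{ separating}}y_{\alpha\beta}R_{\alpha\beta}. \]
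\end{lem}

\begin{proof}
We use the classical description of the Temperley--Lieb pairing by joins of partitions; compare \cite{Tut93}. Let $\alpha$ and $\pi$ be noncrossing partitions of the same $m$ ports, and let $\alpha\vee\pi$ be their join in the lattice of all partitions. Glue two discs containing $\widehat\alpha$ and $\widehat\pi$. The subdiscs belonging to the blocks form a planar surface with $|\alpha\vee\pi|$ components and Euler characteristic $|\alpha|+|\pi|-m$. Its boundary is $\widehat\alpha\cup\widehat\pi$. Hence
\[ \langle\widehat\alpha\cup\widehat\pi\rangle=\delta^{\,2|\alpha\vee\pi|-|\alpha|-|\pi|+m}=\delta^{|\alpha|}M_{\alpha\pi}\,\delta^{\rk\pi},\qquad M_{\alpha\pi}=\delta^{\,2(|\alpha\vee\pi|-|\alpha|)} . \]
The entry $M_{\alpha\pi}$ equals $1$ if $\pi$ refines $\alpha$, and has negative degree otherwise. So $M$ is unitriangular modulo terms of negative degree. Its determinant has degree zero, and every entry of $M^{-1}$ has degree at most zero.

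Let $M$ and $M'$ be these matrices for the inner and outer ports of $R$. Define $y_{\alpha\beta}$, for all $\alpha$ and $\beta$, by the equations
\[ \sum_{\alpha,\beta}y_{\alpha\beta}\,\delta^{|\alpha|+|\beta|}M_{\alpha\pi}M'_{\beta\rho}=\delta^{-\rk\pi-\rk\rho}\,\langle R(\pi,\rho)\rangle\qquad\text{for all }\pi,\rho. \]
By Lemma \ref{lem:ring} the right sides have degree at most $2n-j(j-1)$. Inverting $M$ and $M'$ gives the bound on $\deg y_{\alpha\beta}$.

The equations say that $R$ and $\sum_{\alpha,\beta}y_{\alpha\beta}R_{\alpha\beta}$ give the same bracket whenever the two discs of $S^2\setminus N$ contain crossingless matchings. By linearity this holds for arbitrary skeins in the two discs. The bracket of the $(\alpha,\beta)$ term is the product of the pairing of $\widehat\alpha$ with the inner disc and the pairing of $\widehat\beta$ with the outer disc. If $\beta$ is not separating, then $\widehat\beta$ puts a turnback on the copy of $f_{2j}$ in the outer disc, and the term vanishes.
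\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:bracket}]
We first choose some loops and petals. If $p(S)=2$, choose one loop at $S$ and both of its petals. If $p(S)\geq3$, choose $p(S)$ petals with disjoint interiors, together with their loops. In this case no two chosen petals belong to the same loop, since they would cover $S$, and so the chosen petals are disjoint.

Let $\sigma$ be the state that takes the $-$-resolution at the chosen loops and the $+$-resolution elsewhere. Each chosen petal closes up to a circle of $\sigma$. If $p(S)\geq3$, the rest of $S$ forms one more circle, which we call \emph{central}. Circles with $p(S)=0$ are unchanged.

\smallskip
\emph{Step 1: expansion.} By doubling and sliding projectors, we may assume that every crossing of $D$ appears in $D^n$ as a copy of $X$. Expand the chosen loops by \eqref{eq:fusion} and all other crossings by Lemma \ref{lem:band}.

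The skein $Y_{n,j}Y_{n,j}^*$ is the cable of the $-$-resolution with a gate of size $j$ in each of its two arcs, the two gates being joined through $f_{2j}$. The skein $U^m$ is the cable of the $+$-resolution with $m$ gates of size one in each arc. Facing gates are joined by a pair of parallel strands, which we call a \emph{band}. In each term of the expansion, therefore, the circle of $\sigma$ coming from a chosen petal carries a ring, whose type is the index $j$ at its loop.

Using idempotence, we put these rings in disjoint annuli and keep a copy of $f_{2j}$ outside the annuli at each chosen loop. Apply Lemma \ref{lem:replace} to the rings one after another. This writes $\langle D^n\rangle$ as a sum of terms
\begin{equation}\label{eq:term}
A^{n^2c(D)-2\nu}\prod_{x\text{ not chosen}}a_{m_x}\prod_{x\text{ chosen}}\gamma_{j_x}\prod_{\text{rings}}y_{\alpha\beta}\ \cdot\ \langle\Sk\rangle ,
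\end{equation}
where $\Sk$ is a crossingless skein decorated by projectors and $\nu=\sum m_x$ is the number of bands.

Cut each band by a saddle move, so that the two ends of each of its gates are joined to each other. Call the result $\Sk_0$. By Lemma \ref{lem:armond},
\begin{equation}\label{eq:cut}
\deg\bigl(A^{-2\nu}\langle\Sk\rangle\bigr)\leq2|\Sk|-2\nu\leq2|\Sk_0| .
\end{equation}
Parts of $\Sk$ coming from different state circles are connected only by bands. So each circle counted by $|\Sk_0|$ belongs to a single state circle $S$. Let $E(S)$ be twice the number of circles belonging to $S$, plus the degrees of the factors $\gamma_{j_x}$ and $y_{\alpha\beta}$ that come from $S$. As $\deg a_m\leq0$, the term \eqref{eq:term} has degree at most $n^2c(D)+\sum_SE(S)$. To prove (a), it suffices to show that $E(S)\leq b_n(p(S))$.

\smallskip
\emph{Step 2: counting circles.} Consider a ring of type $j$ that has been replaced by $R_{\alpha\beta}$. After the bands are cut, each block without a special port becomes one circle. Each of the other $j$ blocks becomes an arc joining the two ends of its special port. The circles, together with the coefficient $y_{\alpha\beta}$, contribute
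\begin{equation}\label{eq:onering}
\deg y_{\alpha\beta}+2(|\alpha|+|\beta|-j)\leq2n-j^2-j
\end{equation}
to $E(S)$. There are now three cases.

If $p(S)=0$, there are $n$ circles and no coefficients, so $E(S)=2n=b_n(0)$.

If $p(S)=2$, there are two rings of the same type $j$. Their special ports are joined in pairs, which gives $j$ further circles. By \eqref{eq:fusion} and \eqref{eq:onering},
\[ E(S)\leq(2j^2+4j-2n^2-4n)+2(2n-j^2-j)+2j=4j-2n^2\leq4n-2n^2=b_n(2). \]

Finally, let $p=p(S)\geq3$, and let $j_1,\dots,j_p$ be the types of the rings. A ring of type $j$ and the coefficient $\gamma_j$ of its loop together contribute at most
\[ (2j^2+4j-2n^2-4n)+(2n-j^2-j)=j^2+3j-2n^2-2n\leq-n(n-1). \]
The remaining circles come from the $n$-cable of the central circle. It has gates of sizes $j_1,\dots,j_p$, and the ends of each gate are joined in consecutive pairs. Such a gate amounts to inserting into the cable the element $e_1e_3\cdots e_{2\mu_i-1}\in TL_n$ or its left--right reflection, where $\mu_i=\lfloor j_i/2\rfloor$. Number the gates so that $\mu_1$ is largest. Inserting only the first element gives $n-\mu_1$ circles, and inserting the others takes $\mu_2+\dots+\mu_p$ saddle moves. The number of circles is thus at most
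\[ n-\mu_1+\mu_2+\dots+\mu_p\leq n+(p-2)\lfloor n/2\rfloor . \]
Hence $E(S)\leq-p\,n(n-1)+2n+2(p-2)\lfloor n/2\rfloor=b_n(p)$. This proves (a).

\smallskip
\emph{Step 3: crossings that are not loops.} The $+$-resolution of all these crossings turns $D$ into the disjoint union of the diagrams $D_S$. Since $a_0=1$, the terms \eqref{eq:term} with $m_x=0$ at all these crossings add up to $A^{n^2c'}\prod_S\langle D_S^n\rangle$. Any other term has a band between two different state circles. Restore this band first when passing from $\Sk_0$ back to $\Sk$. It merges two circles, so $|\Sk|\leq|\Sk_0|+\nu-2$. The bound \eqref{eq:cut} improves by $4$ for such a term, which proves (b).
\end{proof}

\section{Sharpness and the detection of adequacy}\label{sec:sharp}

\begin{cor}\label{cor:local}
For a given $n$, equality holds in \eqref{eq:petal} for $D$ if and only if it holds for $D_S$ for every state circle $S$ that carries a loop.
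\end{cor}
\begin{proof}
We have $B_n(D)=n^2c'+\sum_SB_n(D_S)$, and a circle without loops attains its bound. The claim follows from Theorem \ref{thm:bracket}(b), together with part (a) applied to each $D_S$.
\end{proof}

Below, $\sigma_i$ is the braid generator whose $+$-resolution is the identity. The $+$-resolution of $\sigma_i^{-1}$ is then $e_i$.

\begin{cor}\label{cor:equality}
Suppose that $D$ is obtained from a $+$-adequate diagram by changing one crossing, and that the segment of this crossing joined the same two state circles as some other segment. Then $D$ is not $+$-adequate, and $d(n)=h_n(D)+\binom{n-1}2$ for all $n\geq2$.
\end{cor}
\begin{proof}
Say that $m+1\geq2$ segments joined the two circles. The crossing change merges these circles into one circle $S$, and the $m+1$ crossings become the only loops of $D$. The diagram $D_S$ is the closure of the $2$-braid $\sigma_1^m\sigma_1^{-1}$. A second Reidemeister move turns it into the closure of $\sigma_1^{m-1}$, which is $+$-adequate and has two state circles. So
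\[ \deg\langle D_S^n\rangle=(m-1)n^2+4n=(m+1)n^2+b_n(2)\qquad\text{for all }n\geq1. \]
For $n\geq3$ the number $b_n(p)$ strictly decreases with $p$, so Theorem \ref{thm:bracket}(a) forces $p(S)=2$. Thus $D_S$ attains equality in \eqref{eq:petal}, and Corollary \ref{cor:local} applies.
\end{proof}

For almost positive diagrams and $n=2$, this degree was found by Stoimenow \cite{Sto05}.

\begin{proof}[Proof of Theorem \ref{thm:main}]
The inequality follows from \eqref{eq:petal}, because $\ell(D)\geq1$.

Stoimenow \cite{Sto15} showed that there is a knot $K$ with no positive diagram which has a diagram $D$ of the following kind: $D$ has exactly one negative crossing, and this crossing joins the same two Seifert circles as some positive crossing. (See also the introduction of \cite{FLL23}, where such diagrams are said to be of type II.) Changing the negative crossing gives a positive diagram. Its all-$+$ state is its Seifert state, so it is $+$-adequate. By Corollary \ref{cor:equality}, $d(n)=h_n(D)+\binom{n-1}{2}$ for all $n$.

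Since $c_-(D)=1$, formula \eqref{eq:h} now gives $d(n)=O(n)$. A $+$-adequate diagram $D'$ of $K$ would satisfy $h_n(D')=d(n)$, hence $c_-(D')=0$. This is impossible, so $K$ is not $+$-adequate.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:petal}]
It remains to construct the diagrams attaining equality. For $r\geq2$, let $D_r$ be the closure of the $3$-braid $\tau^r$, where $\tau$ consists of $\sigma_1^{-1}$ followed by $\sigma_2^{-1}$. In the all-$+$ state, let $P_i,P_i'$ be the cap and cup of the $i$th copy of $e_1$, and let $Q_i,Q_i'$ be those of the $i$th copy of $e_2$, with $i\in\mathbb Z/r$. They all lie on one circle, in the cyclic order
\[ \dots,\ P_i,\ Q_{i-1}',\ Q_i,\ P_i',\ P_{i+1},\ \dots \]
The arcs from $P_i$ to $P_i'$ are disjoint petals. Thus $\ell(D_r)=1$ and $p(D_r)\geq r$.

We find the degree by the usual computation for torus links \cite{RJ93}. By fusion, the algebra $f_n^{\otimes3}\,TL_{3n}\,f_n^{\otimes3}$ is a direct sum of matrix algebras $\operatorname{End}(W_k)$, where $k\geq0$ and $k\equiv n \pmod 2$. The space $W_k$ has one basis vector for each $j\in\{0,\dots,n\}$ with $|2j-n|\leq k\leq2j+n$. The bracket of the closure is $\sum_k\Delta_k\operatorname{tr}_{W_k}$, and the full twist $\tau^3$ acts on $W_k$ by the scalar $A^{3n(n+2)-k(k+2)}$. Adjoining $A^{1/3}$, we obtain
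\[ \langle D_r^n\rangle=\sum_kc_k\,\Delta_k\,A^{\,rn(n+2)-rk(k+2)/3}, \]
where $c_k$ is a sum of $\dim W_k$ cube roots of unity.

As $r\geq2$, the quantity $2k-rk(k+2)/3$ strictly decreases when $k$ increases by two. The smallest $k$ is $0$ for even $n$, with $\dim W_0=1$, and it is $1$ for odd $n$, with $\dim W_1=2$. A sum of one or two cube roots of unity is nonzero. Therefore
\[ \deg\langle D_r^n\rangle=\begin{cases}rn(n+2)&\text{if $n$ is even},\\ rn(n+2)-r+2&\text{if $n$ is odd}.\end{cases} \]
In both cases this equals $2rn^2+b_n(r)$. Theorem \ref{thm:bracket}(a) with $n\geq3$ then forces $p(D_r)=r$, and $D_r$ attains equality in \eqref{eq:petal} for every color.

For general $\ell$ and $p$, take the disjoint union of $D_{p-2\ell+2}$ and $\ell-1$ copies of $D_2$.
\end{proof}

We close with the consequences for the Jones diameter.

\begin{cor}\label{cor:diameter}
Every diagram $D$ of a link $K$ satisfies
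\[ jd_K\leq2c(D)-p(D)-p(\overline D). \]
In particular:
\begin{enumerate}[(a)]
\item if $K$ is not adequate, then $jd_K\leq2c(K)-2$;
\item if $K$ is not semi-adequate, then $jd_K\leq2c(K)-4$;
\item if $K$ is not adequate and $jd_K>2c(D)-4$, then $c(K)=c(D)$.
\end{enumerate}
\end{cor}
\begin{proof}
By \eqref{eq:petal} and \eqref{eq:h}, we have $4d(n)\geq\bigl(p(D)-2c_-(D)\bigr)n^2+O(n)$. Apply this to $D$ and to $\overline D$, and use $c_-(D)+c_-(\overline D)=c(D)$. This gives the first inequality. Parts (a) and (b) follow by taking a diagram with $c(K)$ crossings. In (c), part (a) gives $c(K)\geq jd_K/2+1>c(D)-1$.
\end{proof}

Part (a) is sharp. Equality holds for the untwisted Whitehead doubles of nontrivial adequate knots of writhe zero, whose Jones diameters and crossing numbers were computed in \cite[Section 5]{KL23}.

\begin{thebibliography}{FLL23}

\bibitem[AD11]{AD11}
C.~Armond and O.~T. Dasbach, \emph{Rogers--Ramanujan type identities and the head and tail of the colored Jones polynomial}, arXiv:1106.3948.

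\bibitem[Arm13]{Arm13}
C.~Armond, \emph{The head and tail conjecture for alternating knots}, Algebr. Geom. Topol. \textbf{13} (2013), 2809--2826.

\bibitem[BM03]{BM03}
Y.~Bae and H.~R. Morton, \emph{The spread and extreme terms of Jones polynomials}, J. Knot Theory Ramifications \textbf{12} (2003), 359--373.

\bibitem[FK97]{FK97}
I.~B. Frenkel and M.~G. Khovanov, \emph{Canonical bases in tensor products and graphical calculus for $U_q(\mathfrak{sl}_2)$}, Duke Math. J. \textbf{87} (1997), 409--480.

\bibitem[FLL23]{FLL23}
P.~Feller, L.~Lewark, and A.~Lobb, \emph{Almost positive links are strongly quasipositive}, Math. Ann. \textbf{385} (2023), 481--510.

\bibitem[GL15]{GL15}
S.~Garoufalidis and T.~T.~Q. L\^e, \emph{Nahm sums, stability and the colored Jones polynomial}, Res. Math. Sci. \textbf{2} (2015), 1--55.

\bibitem[KL14]{KL14}
E.~Kalfagianni and C.~R.~S. Lee, \emph{On the degree of the colored Jones polynomial}, Acta Math. Vietnam. \textbf{39} (2014), 549--560.

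\bibitem[KL23]{KL23}
E.~Kalfagianni and C.~R.~S. Lee, \emph{Jones diameter and crossing number of knots}, Adv. Math. \textbf{417} (2023), 108937; arXiv:2108.12391.

\bibitem[KLi94]{KLi94}
L.~H. Kauffman and S.~L. Lins, \emph{Temperley--Lieb recoupling theory and invariants of $3$-manifolds}, Ann. of Math. Stud., vol. 134, Princeton University Press, 1994.

\bibitem[KM23]{KM23}
E.~Kalfagianni and R.~McConkey, \emph{Crossing numbers of cable knots}, arXiv:2309.03814.

\bibitem[Lee18]{Lee18}
C.~R.~S. Lee, \emph{A trivial tail homology for non-$A$-adequate links}, Algebr. Geom. Topol. \textbf{18} (2018), 1481--1513.

\bibitem[Lee19]{Lee19}
C.~R.~S. Lee, \emph{Stability properties of the colored Jones polynomial}, J. Knot Theory Ramifications \textbf{28} (2019); arXiv:1409.4457.

\bibitem[Lic97]{Lic97}
W.~B.~R. Lickorish, \emph{An introduction to knot theory}, Grad. Texts in Math., vol. 175, Springer, 1997.

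\bibitem[LT88]{LT88}
W.~B.~R. Lickorish and M.~B. Thistlethwaite, \emph{Some links with nontrivial polynomials and their crossing-numbers}, Comment. Math. Helv. \textbf{63} (1988), 527--539.

\bibitem[Man04]{Man04}
P.~M.~G. Manch\'on, \emph{Extreme coefficients of Jones polynomials and graph theory}, J. Knot Theory Ramifications \textbf{13} (2004), 277--295.

\bibitem[MV94]{MV94}
G.~Masbaum and P.~Vogel, \emph{$3$-valent graphs and the Kauffman bracket}, Pacific J. Math. \textbf{164} (1994), 361--381.

\bibitem[RJ93]{RJ93}
M.~Rosso and V.~Jones, \emph{On the invariants of torus knots derived from quantum groups}, J. Knot Theory Ramifications \textbf{2} (1993), 97--112.

\bibitem[Sto05]{Sto05}
A.~Stoimenow, \emph{On polynomials and surfaces of variously positive links}, J. Eur. Math. Soc. \textbf{7} (2005), 477--509.

\bibitem[Sto15]{Sto15}
A.~Stoimenow, \emph{Minimal genus of links and fibering of canonical surfaces}, Illinois J. Math. \textbf{59} (2015), 399--448.

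\bibitem[Tut93]{Tut93}
W.~T. Tutte, \emph{The matrix of chromatic joins}, J. Combin. Theory Ser. B \textbf{57} (1993), 269--288.

\end{thebibliography}

\end{document}
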